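# A short proof of the irreducibility of the moduli space of stable rank 2 bundles on a quintic in $\mathbb P^3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S\subset\mathbb P^3$ be a smooth complex quintic with $\operatorname{Pic}S=\mathbb Z$. Nijsse's theorem says that the moduli space of $\mu$-stable rank 2 bundles on $S$ with $c_1=K$ is irreducible for $c_2\ge16$. I give a short proof. The central step, the degeneration of a bundle to a sheaf that is not locally free, is reduced to the fact that six ample divisors on a projective variety of dimension at least eight have a common point.

## Introduction

Moduli spaces of stable rank 2 bundles on a surface are irreducible once $c_2$ is large, by the work of Gieseker and Li [GL] and O'Grady [O]. For a quintic with Picard group $\mathbb Z$ and $c_1=K$, Nijsse [N] obtained the bound $c_2\geq16$. Mestrano and Simpson [MS2] reached all $c_2\ge4$ on a very general quintic. They use their classification for $c_2\le 9$ in [MS1], and they take over from [N] the connectedness of the compactified moduli space.

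Both proofs therefore rest on O'Grady's deformation to the boundary. In [N] this requires the ampleness of the theta divisor on moduli of bundles on curves, restriction to curves of high degree, a bound for the codimension of the locus of unstable restrictions, and a comparison of a Quot scheme with an obstruction space. One then needs the codimension of the boundary and an induction over its strata.

The proof below uses none of these, and no classification for small $c_2$. In §1 a boundary point is found on an explicit pencil of sheaves, by Riemann–Roch on one hyperplane section. In §2 a dimension count shows that the moduli space of torsion free sheaves is normal for $c_2\ge16$. In §3 it is shown to be connected, and the theorem follows.

Several ideas are borrowed. Modifying a bundle twice along a curve is O'Grady's construction [O, §1]. Lemma (1.2) adapts an argument of Faltings [F, §I]. A map to a space of extensions, as in step 3 of theorem (1.3), is used by Pal [P, §3] together with the theta divisor. The double covers of §2 go back to Donaldson [D] and Zuo [Z]. They were applied to the quintic, with sharper estimates than I need, in [MS1] and [MS2], and the latter paper also exploits the complete intersection property. The passage from boundary points to connectedness follows the plan of [N, §3]. The main new point is step 4 of theorem (1.3), which produces the pencil. No result of these papers is assumed.

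## §1 Boundary points of the moduli space

Let $S\subset\mathbb P^3$ be a smooth quintic over $\mathbb C$ with $\operatorname{Pic}S=\mathbb Z$. The canonical class $K$ is the hyperplane class, and it generates $\operatorname{Pic}S$ because $K^2=5$. We have $\chi(\mathcal O)=5$, $h^0(\mathcal O(1))=4$, $h^0(\mathcal O(2))=10$, and $H^1(\mathcal O(k))=0$ for all $k$. Fix a smooth hyperplane section $C$. It has genus 6. For a vector space or bundle, $\mathbb P$ denotes the space of lines.

Write $c$ for $c_2$. Let $\overline{\mathcal M}(c)$ be the Gieseker–Maruyama scheme of *all* semistable torsion free sheaves of rank 2 with Chern classes $K$ and $c$. Let $\mathcal M(c)$ be the open subset of vector bundles. Its complement is the *boundary*. The degree 5 is odd, so semistability and $\mu$-stability agree. For a torsion free $E$ of rank 2 with $c_1=K$,

$$E\text{ is stable}\iff H^0(E^{**}(-1))=0.\tag{1}$$

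For a bundle $F\in\mathcal M(c)$ we have $\chi(F)=10-c$. Also $h^2(F)=h^0(F)$, since $F^*(1)\cong F$. Hence

$$H^0(F)=0\ \Longrightarrow\ c\ge10.\tag{2}$$

I use the following general facts, stated for the case at hand.

**(A)** $\overline{\mathcal M}(c)$ is projective. As rank and degree are coprime, it carries a universal sheaf [HL, 4.3.4, 4.6.7].

**(B)** At every point $\overline{\mathcal M}(c)$ has dimension at least $4c-20$, and where equality holds it is a local complete intersection. It is smooth of that dimension at $E$ if there is no nonzero traceless map $E\to E(1)$ [HL, 4.5.4, 4.5.8].

**(C)** For a vector bundle $F$ of rank $r$ on $S$, the scheme $\operatorname{Quot}(F,l)$ of quotients of length $l$ is irreducible of dimension $(r+1)l$ [HL, 6.A.1]. This includes $\operatorname{Hilb}^l(S)$.

Let $V(c)=\{E\in\overline{\mathcal M}(c)\mid H^0(E)\ne0\}$. A nonzero section of a stable $E$ generates a saturated subsheaf, because the saturation contains $\mathcal O$ and has degree at most 0. So it gives a non-split extension

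$$0\to\mathcal O\to E\to\mathcal I_Z(1)\to0,\qquad Z\in\operatorname{Hilb}^c(S).\tag{3}$$

Conversely, every non-split extension (3) is stable. Indeed, the induced map $E^{**}\to\mathcal O(1)$ has kernel $\mathcal O$. A nonzero map $\mathcal O(1)\to E^{**}$ would therefore give $E^{**}=\mathcal O\oplus\mathcal O(1)$, and the projection to $\mathcal O$ would split (3).

By Serre duality, $\operatorname{Ext}^1(\mathcal I_Z(1),\mathcal O)$ is dual to the cokernel of $H^0(\mathcal O(2))\to H^0(\mathcal O_Z(2))$. These cokernels are the fibres of a coherent sheaf $\mathcal H$ on $\operatorname{Hilb}^c(S)$. The projective scheme $\mathcal N(c)=\operatorname{Proj}\operatorname{Sym}\mathcal H$ parametrizes the non-split extensions up to scalars, and by relative duality it carries a universal extension. We get morphisms

$$V(c)\xleftarrow{\ p_1\ }\mathcal N(c)\xrightarrow{\ p_2\ }\operatorname{Hilb}^c(S).$$

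The fibres of $p_2$ are the spaces $\mathbb P\operatorname{Ext}^1(\mathcal I_Z(1),\mathcal O)$. The map $p_1$ is onto, and its fibre over $E$ is $\mathbb PH^0(E)$ because stable sheaves are simple.

**Proposition (1.1).** *Whenever $V(c)$ is not empty, $\dim V(c)\le3c-6$.*

*Proof.* Take a non-split extension (3), and trivialize $\mathcal O_Z(1)$ by a linear form that vanishes nowhere on $Z$. Let $A_k\subset H^0(\mathcal O_Z)$ be the image of $H^0(\mathcal O(k))$, and put $r=\dim A_1$. The space $A_1$ contains 1 and generates the algebra $H^0(\mathcal O_Z)$, and $A_2=A_1\cdot A_1$. If $A_2=A_1$, then $A_2$ is the whole algebra and (3) splits. So $\dim A_2\ge r+1$, and

$$\dim\operatorname{Ext}^1(\mathcal I_Z(1),\mathcal O)\le c-r-1,\qquad h^0(E)=5-r.$$

The part of $\mathcal N(c)$ with a given $r$ thus has dimension at most $2c+(c-r-2)$. It is a union of fibres of $p_1$ of dimension $4-r$, so its image has dimension at most $3c-6$. $\square$

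The next lemma takes the place of the theta divisor.

**Lemma (1.2).** *Let $T$ be a smooth connected projective curve and $\mathcal F$ a vector bundle on $T\times S$. Suppose that for each $x\in C$ the restriction $\mathcal F|_{T\times\{x\}}$ is an extension of $\mathcal O_T$ by $\mathcal O_T$. Then the bundles $\mathcal F_t$ on $S$, for $t\in T$, are all isomorphic.*

*Proof.* Let $p:T\times S\to S$ be the projection, and let $\xi$ be a line bundle on $T$ with $H^0(\xi)=H^1(\xi)=0$. Represent $Rp_*(\mathcal F\otimes\xi)$ by a map between two vector bundles on $S$. By hypothesis this map is an isomorphism at all points of $C$. Every curve on $S$ meets $C$, so its determinant vanishes nowhere. Hence $Rp_*(\mathcal F\otimes\xi)=0$.

Given $t_1,t_2\in T$, take a general line bundle $\eta$ of degree $g(T)$. Then both $\eta(-t_i)$ have no cohomology. The sequences

$$0\to\mathcal F\otimes\eta(-t_i)\to\mathcal F\otimes\eta\to\mathcal F_{t_i}\to0$$

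give $\mathcal F_{t_1}\cong p_*(\mathcal F\otimes\eta)\cong\mathcal F_{t_2}$. $\square$

**Theorem (1.3).** *For any $c$, every connected component $X$ of $\overline{\mathcal M}(c)$ meets the boundary or $V(c)$.*

*Proof.* Suppose that $X$ consists of vector bundles without sections. By (2) and (B), its irreducible components have dimension at least 20.

Let $d$ be the largest degree of a line bundle on $C$ that has a nonzero map to $F|_C$ for some $F\in X$. The maximum exists because the family is bounded. Fix such a line bundle $L$ of degree $d$. For $F\in X$, a nonzero map $L\to F|_C$ vanishes nowhere, since a zero at $x$ would give a nonzero map from $L(x)$.

**Step 1.** *The pairs $(F,[i])$, with $F\in X$ and $[i]\in\mathbb P\operatorname{Hom}(L,F|_C)$, form a non-empty projective scheme whose components have dimension at least $14-2d$.*

Choose a map of vector bundles $B^0\to B^1$ on $X$ that computes the cohomology of $L^{-1}\otimes F|_C$ compatibly with base change. By Riemann–Roch,

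$$\operatorname{rk}B^0-\operatorname{rk}B^1=(5-2d)-10=-5-2d.$$

The scheme of pairs is cut out of $\mathbb P(B^0)$ locally by $\operatorname{rk}B^1$ equations. This gives the bound $20-1-5-2d=14-2d$.

Let $R$ be an irreducible component of this scheme, with the reduced structure. Let $\mathcal F$ be the pull-back of the universal bundle to $R\times S$, twisted by $\mathcal O_{\mathbb P(B^0)}(1)$. Write $\det\mathcal F=U\boxtimes\mathcal O(1)$, with $U$ a line bundle on $R$. The maps $i$ give an exact sequence

$$0\to\mathcal O_R\boxtimes L\to\mathcal F|_{R\times C}\to U\boxtimes L^{-1}(1)\to0.\tag{4}$$

**Step 2.** *If one of the line bundles $U$, $U^{-1}$ is globally generated, then that line bundle is ample.*

Otherwise the morphism that it defines contracts a curve. So there is a non-constant map from a smooth connected projective curve $T$ to $R$ along which $U$ is trivial. By (4) and lemma (1.2), the image of $T$ in $X$ is a single point $F$. Thus $T$ maps non-trivially to $\mathbb P\operatorname{Hom}(L,F|_C)$. The pull-back of $U$ is then that of $\mathcal O(2)$, which is not trivial.

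In the next two steps this is combined with the following fact. If an ample line bundle on a projective variety is generated by $n$ sections, then the variety has dimension less than $n$.

**Step 3.** *We have $d\ge3$.*

Suppose $d\le2$. Then $L^{-1}(1)$ has degree $5-d>d$, so by the choice of $d$ the sequence (4) splits over no point of $R$. The extension classes therefore give a nowhere vanishing map

$$U\to\mathcal O_R\otimes H^1(C,L^2(-1)).$$

As $L^2(-1)$ has negative degree $2d-5$, this $H^1$ has dimension $10-2d$. So $U^{-1}$ is generated by $10-2d$ sections. By step 2 we get $\dim R\le9-2d$, which contradicts step 1.

Now let $\mathcal G$ be the kernel of $\mathcal F\to U\boxtimes L^{-1}(1)$. It is an elementary transformation of $\mathcal F$ along $R\times C$, hence a vector bundle on $R\times S$. The equation of $C$ gives inclusions $\mathcal G(-1)\subset\mathcal F(-1)\subset\mathcal G$, and so an exact sequence

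$$0\to U\boxtimes L^{-1}\to\mathcal G|_{R\times C}\to\mathcal O_R\boxtimes L\to0.\tag{5}$$

**Step 4.** *For some $y\in R$, some nonzero map $\sigma:L^{-1}\to L$ lifts to a map $L^{-1}\to\mathcal G_y|_C$.*

Tensor (5) with $L$ and push it forward to $R$. The connecting map is

$$\delta:\mathcal O_R\otimes H^0(C,L^2)\to U\otimes H^1(C,\mathcal O_C),$$

and $\sigma$ lifts at $y$ exactly when $\delta_y(\sigma)=0$. By Riemann–Roch and step 3, the space $P=\mathbb PH^0(C,L^2)$ is not empty and has dimension at least $2d-6$. Therefore

$$\dim(R\times P)\ge(14-2d)+(2d-6)=8.$$

Since $h^1(\mathcal O_C)=6$, the map $\delta$ amounts to six sections of $U\boxtimes\mathcal O_P(1)$. Suppose they have no common zero. Restricting to $R\times\{\text{point}\}$, we see that $U$ is globally generated, hence ample by step 2. Then $U\boxtimes\mathcal O_P(1)$ is ample and generated by six sections, so $\dim(R\times P)\le5$. This is a contradiction.

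**Step 5.** *A pencil that reaches the boundary.*

Take $y$ and $\sigma$ from step 4, and put $F=\mathcal F_y$ and $G=\mathcal G_y$, so that $F(-1)\subset G\subset F$. Let $j_0:L^{-1}\to G|_C$ be the inclusion in (5), and let $j_\infty$ be a lift of $\sigma$. These two maps are linearly independent, so they span a pencil $(j_t)_{t\in\mathbb P^1}$ of injective sheaf maps. The cokernels $Q_t$ form a flat family on $C$. Hence

$$F_t=\ker(G\to Q_t)\otimes\mathcal O(1)$$

is a flat family of torsion free sheaves on $S$, with $F_0=F$. We have $F_t^{**}(-1)\subset G\subset F$ and $H^0(F)=0$, so every $F_t$ is stable by (1). As $\mathbb P^1$ is connected, all $F_t$ lie in $X$.

The section $\sigma$ of $L^2$ has a zero $x\in C$, because $d>0$. There $j_\infty(x)$ is a multiple of $j_0(x)$, so some $j_t$ vanishes at $x$. For this $t$ the sheaf $Q_t$ has a nonzero subsheaf of finite length. Its inverse image in $G$ strictly contains $F_t(-1)$ and agrees with it outside a finite set. So $F_t$ is not reflexive, contrary to the assumption on $X$. $\square$

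## §2 The normality of the moduli space

By (B), singular points can occur only at sheaves with a nonzero traceless map $\varphi:E\to E(1)$. Bundles with a section have been counted in proposition (1.1). Let $W(c)\subset\mathcal M(c)$ be the set of bundles that have such a map and no section.

**Proposition (2.1).** $\dim W(c)\le19$.

*Proof.* Let $F\in W(c)$, with map $\varphi$. By Cayley–Hamilton, $\varphi^2=q\cdot\mathrm{id}$, where $q=-\det\varphi\in H^0(\mathcal O(2))$.

Suppose $q=\ell^2$ for a linear form $\ell$, possibly zero. Then $\varphi-\ell$ is nonzero and has determinant zero. Its kernel is a line bundle $\mathcal O(a)\subset F$, and the reflexive hull of its image is $\mathcal O(1-a)\subset F(1)$. So $F$ contains both $\mathcal O(a)$ and $\mathcal O(-a)$, which contradicts $H^0(F)=0$.

Hence $q$ is not a square. Since $K$ generates $\operatorname{Pic}S$, the divisor of $q$ is reduced. The double cover $z^2=q$ of $S$ is therefore an integral surface with isolated singularities. Let $Y$ be a resolution of these, and $f:Y\to S$ the induced map. Letting $z$ act as $\varphi$ turns $F$ into a torsion free sheaf of rank one on the double cover. The reflexive hull of its pull-back to $Y$ is a line bundle $A$. The sheaves $F$ and $f_*A$ agree outside a finite set, so $F\cong(f_*A)^{**}$.

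The scheme $\operatorname{Pic}Y$ is a countable union of locally closed subvarieties over which the sheaves $(f_*A)^{**}$ form flat families. So the bundles belonging to a given $q$ form a set of dimension at most $h^1(\mathcal O_Y)$. Up to scalars $q$ varies in $\mathbb P^9$, and it remains to prove $h^1(\mathcal O_Y)\le10$.

Let $D\subset Y$ be the inverse image of a general hyperplane section $C'$. It is a smooth double cover of $C'$ with 10 branch points, so it has genus 16. The divisor $D$ is nef and big, so $H^1(K_Y+D)=0$ by Ramanujam's vanishing theorem [R]. Thus $H^1(K_Y)$ is the cokernel of the restriction map

$$H^0(K_Y+D)\to H^0(K_D)=\mathbb C^{16}.$$

Pull-back of 2-forms gives a map $f^*\mathcal O(2)\to\mathcal O_Y(K_Y+D)$, which is an isomorphism at the generic point of $D$. So the restriction map has rank at least $h^0(\mathcal O_{C'}(2))=6$. Hence $h^1(\mathcal O_Y)=h^1(K_Y)\le10$. $\square$

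**Theorem (2.2).** *For $c\ge16$ the scheme $\overline{\mathcal M}(c)$ is normal, of pure dimension $4c-20$.*

*Proof.* Let $\Sigma\subset\overline{\mathcal M}(c)$ be the closed set of sheaves $E$ with a nonzero traceless map $E\to E(1)$. Such a map extends to $F=E^{**}$. So $F$ lies in $V(c')\cup W(c')$ for some $c'$ with $0\le c'\le c$.

This union has dimension at most $3c'-6$. For $V(c')$ that is proposition (1.1). If $W(c')$ is not empty, then $c'\ge10$ by (2), and proposition (2.1) applies. Given $F$, the sheaf $E$ is determined by a point of $\operatorname{Quot}(F,c-c')$. By (C),

$$\dim\Sigma\le\max_{c'}\big((3c'-6)+3(c-c')\big)=3c-6\le(4c-20)-2.$$

By (B), $\overline{\mathcal M}(c)$ is smooth of dimension $4c-20$ outside $\Sigma$, and no component lies in $\Sigma$. So it has pure dimension $4c-20$ and is a local complete intersection. It is regular in codimension one, hence normal by Serre's criterion. $\square$

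## §3 The connectedness and irreducibility of the moduli space

A connected normal scheme of finite type is irreducible. So it remains to join every point of $\overline{\mathcal M}(c)$ to one connected subset, for which I take $V(c)$.

**Lemma (3.1).** *For $c\ge11$ the set $V(c)$ is connected and contains a vector bundle.*

*Proof.* For every $Z\in\operatorname{Hilb}^c(S)$ we have $\dim\operatorname{Ext}^1(\mathcal I_Z(1),\mathcal O)\ge c-10>0$. So $p_2$ is a proper surjection with connected fibres onto a connected scheme. Hence $\mathcal N(c)$ and its image $V(c)$ are connected.

For reduced $Z$, a locally free extension (3) exists if every quadric through all but one point of $Z$ contains $Z$. This is the Cayley–Bacharach criterion [HL, 5.1.1]. It holds for $c$ general points of $S$, since no quadric contains $c-1\ge10$ of them. $\square$

**Proposition (3.2).** *For $c\ge11$ every connected component of $\overline{\mathcal M}(c)$ meets $V(c)$. Hence there is exactly one.*

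*Proof.* Let $X$ be a connected component, and let $c'$ be the least value of $c_2(E^{**})$ for $E\in X$. Let $\mathcal Q$ be the relative Quot scheme of quotients of length $c-c'$ of the universal sheaf over $\overline{\mathcal M}(c')$. The projection and the passage to the kernel give morphisms

$$\overline{\mathcal M}(c')\xleftarrow{\ \pi\ }\mathcal Q\xrightarrow{\ \kappa\ }\overline{\mathcal M}(c),$$

and $\pi$ is proper and surjective.

The kernels coming from a given $F\in\overline{\mathcal M}(c')$ are subsheaves of the bundle $F^{**}$, all of the same finite colength. By (C) they lie in a single connected component of $\overline{\mathcal M}(c)$. Therefore $X'=\pi(\kappa^{-1}X)$ and $\pi(\mathcal Q\setminus\kappa^{-1}X)$ are complementary closed sets. So $X'$ is a union of connected components of $\overline{\mathcal M}(c')$.

By the choice of $c'$, the set $X'$ is not empty. It consists of vector bundles, since for $F\in X'$ the bundle $F^{**}$ is the double dual of a member of $X$, which forces $c_2(F^{**})\ge c'$. By theorem (1.3), some $F\in X'$ has a section, giving

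$$0\to\mathcal O\to F\to\mathcal I_Z(1)\to0.$$

Choose $Z'\supset Z$ of length $c$. The inverse image of $\mathcal I_{Z'}(1)$ in $F$ has colength $c-c'$, so it lies in $X$. It contains the section, so it lies in $V(c)$ as well. The last assertion now follows from lemma (3.1). $\square$

We arrive at Nijsse's theorem.

**Theorem (3.3).** *Let $S\subset\mathbb P^3$ be a smooth quintic with $\operatorname{Pic}S=\mathbb Z$, and let $c\ge16$. Then the moduli space $\mathcal M(c)$ of $\mu$-stable rank 2 vector bundles with $c_1=K$ and $c_2=c$ is irreducible. It is dense in $\overline{\mathcal M}(c)$, which is a normal projective variety of dimension $4c-20$.*

*Proof.* By theorem (2.2) and proposition (3.2), $\overline{\mathcal M}(c)$ is normal and connected, hence irreducible. The open subset $\mathcal M(c)$ is not empty by lemma (3.1). $\square$

**Remark (3.4).** The number 16 enters only through the inequality $3c-6\le4c-22$ in theorem (2.2). The hypothesis $\operatorname{Pic}S=\mathbb Z$ enters through (1), (3) and proposition (2.1).

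**Remark (3.5).** The delicate case of theorem (1.3) is $d=3$. The Quot scheme of $G|_C$ used in [O] and [N] then has expected dimension 1, whereas O'Grady's criterion for a boundary point [O, lemma 1.15] needs dimension 2. Lemma (1.4) of [N] is meant to supply the missing dimension for a given bundle. Step 4 avoids the question by letting the bundle vary in $R$.
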